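\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\BB}{\mathcal B}
\newcommand{\VV}{\mathcal V}
\newcommand{\sV}{\mathsf V}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}

\begin{document}
\title{The quantum master equation}
\author{Claude}
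\date{Autonomous unpublished manuscript}

\begin{abstract}
Felder and Kazhdan attached to every regular function on a nonsingular affine
variety a solution of the classical master equation. We study its quantization
over the complex numbers. Unless the critical scheme is a local complete
intersection, there are infinitely many ghosts and no BV operator on
functions exists. We show that there is nevertheless a canonical module of
half-densities, and hence a quantum BRST complex. Its classical limit is the
BRST complex with coefficients in the dualizing complex of the critical scheme,
and after inverting $\hbar$ it computes vanishing cycles. When the critical
scheme is generically a complete intersection, we prove that the quantum master
equation has a solution if and only if this scheme is Gorenstein of pure
dimension and its relative canonical module has a gauge invariant generator. In
particular there are no anomalies beyond one loop. The proof uses mixed Hodge
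modules. It also gives an algebraic formula for the lowest Betti number of the
Milnor fibre of a non-isolated singularity and a torsion-freeness theorem for
Brieskorn modules.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{s-1}
The method of Batalin and Vilkovisky \cite{BV1,BV2} for expanding an integral
$\int e^{S_0/\hbar}$ around non-isolated critical points has two steps. One
first extends the classical action $S_0$ to a solution $S$ of the classical
master equation $[S,S]=0$. One then deforms $S$ to a solution of the quantum
master equation
\begin{equation}\label{e-qme}
 \tfrac12[S_\hbar,S_\hbar]+\hbar\Delta S_\hbar=0,
 \qquad\text{that is,}\qquad \Delta e^{S_\hbar/\hbar}=0,
\end{equation}
which makes the integral independent of the gauge. Felder and Kazhdan \cite{FK}
settled the first step for an arbitrary regular function $S_0$ on a nonsingular
affine variety $X$, with no assumption on its critical locus, and left the
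quantum case for future work. This paper is about the second step.

We recall their result. A \emph{BV variety} with support $(X,S_0)$ is a shifted
cotangent bundle $M=T^*[-1]V$, where $V$ is $X$ with additional coordinates of
positive degree (the ghosts), together with a solution $S$ of $[S,S]=0$
extending $S_0$. Let $F^p\OO_M$ be the closed ideal generated by the elements
of degree $\geq p$. It is required that $R=\OO_M/F^1\OO_M$, with the
differential induced by $[S,\ ]$, be a resolution of the Jacobian ring $J$ of
$S_0$. BV varieties exist and are unique up to stable equivalence
\cite[Theorem 1.2]{FK}. The cohomology $H^\bullet(M,S)$ of $[S,\ ]$ is the BRST
cohomology. In degree zero it is $J^L$, where $L$ is the Lie algebra of vector
fields annihilating $S_0$.

The first difficulty is to say what \eqref{e-qme} means. Let
$Z=\operatorname{Spec}J$ be the critical scheme. If $Z$ is not a local complete
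intersection there are ghosts in every degree, and $\Delta$ is an infinite sum
of second derivatives. We show in Section \ref{s-2} that the two obvious
readings of \eqref{e-qme} carry no information. If $\Delta$ has to be defined
on all of $\OO_M$, then it does not exist. If one only asks that the series
$\Delta S$ converge, then \eqref{e-qme} can be solved whenever $X$ has a volume
form, even for actions that are anomalous in the ordinary sense.

In finite dimensions it is known that $\Delta$ really acts on half-densities
\cite{Kh}, and that a solution of \eqref{e-qme} is a closed half-density that
generates all the others. This formulation survives. We write $\lb\ ,\ \rb$ for
the graded commutator of operators.

\begin{definition}\label{d-half}
A \emph{module of half-densities} on $M$ is a sheaf $\NN$ of graded
$\OO_M$-modules with a $\C$-linear operator $\Delta$ of degree $1$ and a
section $\one$ of degree $0$ such that
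\begin{enumerate}
\item[(i)] $\Delta^2=0$, and the operators $\LL_f=-\lb f,\Delta\rb$ obey
 $\lb\LL_f,g\rb=[f,g]$ for all $f,g\in\OO_M$;
\item[(ii)] $F^p\OO_M\cdot\NN$ lies in degrees $\geq p$ for all $p\geq0$;
\item[(iii)] $\Delta\one=0$, all germs of $\one$ are non-zero, and $\one$
 generates $\NN$ under $\OO_M$ and $\Delta$.
\end{enumerate}
With $N=\Gamma(X,\NN)$, the \emph{quantum BRST complex} is
$Q=(N[[\hbar]],\ \hbar\Delta+\LL_S)$.
\end{definition}

The relations among the integrals $\int e^{S_0/\hbar}\alpha$ given by Stokes'
theorem are encoded in the twisted de Rham complex
$K=(\Omega^\bullet(X)[[\hbar]],\ \hbar d+dS_0\wedge)$. Let $\phi$ be the
vanishing cycle functor and put
\[
 b_j=\sum_{t\in\C}\dim\mathbb H^{j-1}\bigl(S_0^{-1}(t),\phi_{S_0-t}\C\bigr).
\]

\begin{theorem}\label{t-A}
Let $(M,S)$ be a BV variety with support $(X,S_0)$.
\begin{enumerate}
\item[(i)] A module of half-densities exists and is unique up to unique
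 isomorphism. The complex $Q$ is determined by $(X,S_0)$ up to
 quasi-isomorphism.
\item[(ii)] The cohomology of the classical limit $Q/\hbar Q$ is the abutment
 of a spectral sequence with
 $E_1^{p,q}=\OO_V^p\otimes_{\OO_X}\Ext^q_{\OO_X}(J,\OO_X)$.
\item[(iii)] There is a canonical map $\rho\colon Q\to K$ that becomes a
 quasi-isomorphism when $\hbar$ is inverted. Modulo torsion, $H^j(Q)$ is a free
 $\C[[\hbar]]$-module of rank $b_j$.
\end{enumerate}
\end{theorem}

The corresponding spectral sequence for functions starts with
$\OO_V^p\otimes J$. Thus the dualizing complex of $Z$ takes the place of the
Berezinian of the infinite tower of ghosts. Let $c$ be the codimension of $Z$
and let
\[
 \omega=\Ext^c_{\OO_X}(J,\OO_X)\cong H^c(\Omega^\bullet(X),dS_0\wedge)
\]
be the relative canonical module, on which $L$ acts by Lie derivatives. We will
see that the cohomology of $Q/\hbar Q$ starts in degree $c$, where it is the
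space of invariants $\omega^L$.

\begin{definition}\label{d-sol}
A \emph{solution of the quantum master equation} is a homogeneous cocycle
$\sigma=\sigma_0+\hbar\sigma_1+\cdots$ of $Q$ that generates $\NN$ up to
homotopy, in the sense that $R\to\NN/F^1\OO_M\cdot\NN$, $r\mapsto r\sigma_0$,
is a quasi-isomorphism.
\end{definition}

For irreducible gauge theories, which have ghosts only in degree one, this is
equivalent to \eqref{e-qme} near $Z$, see Proposition \ref{p-irred}. The class
of $\sigma_0$ in $\omega$ is then the Faddeev--Popov measure. Its invariance is
the part of \eqref{e-qme} of order $\hbar$, the absence of a one-loop anomaly.
In general $e^{S_0/\hbar}\rho(\sigma)$ is a closed $c$-form. Its integral over
a slice transversal to $Z$ is unchanged when the slice is moved, which is the
gauge independence one wants.

A priori there is a further obstruction at each order in $\hbar$. Our main
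result is that all of them vanish under a condition that concerns only the
generic points of $Z$. The condition holds, for instance, if $S_0$ is of
Morse--Bott type on a dense subset of its critical locus, however singular that
locus may be elsewhere. The result is an analogue for general actions of the
Adler--Bardeen theorem \cite{AB}.

\begin{theorem}\label{t-B}
Suppose that $Z$ is a complete intersection at the generic points of its
components of codimension $c$. Then every element of $\omega^L$ is the
classical limit of a class in $H^c(Q)$. In particular $\dim\omega^L=b_c$.
\end{theorem}

\begin{theorem}\label{t-C}
\
\begin{enumerate}
\item[(i)] If the quantum master equation has a solution, then $Z$ is
 Gorenstein of pure codimension and $\omega$ has an $L$-invariant generator.
\item[(ii)] Suppose that $Z$ is generically a complete intersection. Then the
 converse holds, and every invariant generator is the classical limit of a
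 solution. If a solution exists, $H^c(Q)$ is a free $\C[[\hbar]]$-module whose
 reduction modulo $\hbar$ is isomorphic to $H^0(M,S)$.
\item[(iii)] If $Z$ is reduced and connected, any two solutions agree up to a
 coboundary and a factor in $\C[[\hbar]]^\times$.
\end{enumerate}
\end{theorem}

For example, the quantum master equation has no solution for $S_0=xyz$. It has
an essentially unique solution for the determinant of an $m\times m$ matrix,
which needs infinitely many ghosts if $m\geq3$.

Theorem \ref{t-B} has a consequence that does not mention ghosts. Let $x\in Z$
and $f=S_0-S_0(x)$. The Brieskorn modules $\mathcal H^j_{f,x}$ are the
cohomology groups of $d$ on the germs of holomorphic forms killed by $df\wedge$,
see \cite{BS}.

\begin{theorem}\label{t-D}
Let $c$ be the codimension of $Z$ at $x$. Suppose that $Z$ is a complete
intersection at the generic points of its components of codimension $c$ through
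$x$. Then the Milnor fibre $\mathrm{MF}_x$ obeys
\[
 \dim\widetilde H^{c-1}(\mathrm{MF}_x,\C)=\dim(\omega_x^{\mathrm{an}})^L,
\]
and $\mathcal H^{c+1}_{f,x}$ is torsion-free.
\end{theorem}

Here is how these results relate to earlier work. The identification of
$\Delta$ with a de Rham differential is due to Witten \cite{W}, Schwarz
\cite{Sch} and Khudaverdian \cite{Kh}; see \cite{Sev} for a review, including
the Cartan calculus of axiom (i). The operator $\LL_S$ is the Koszul--Brylinski
differential \cite{Ko,Bry}, in the form considered for homotopy Poisson
structures in \cite{Bru,She}. For the one-loop anomaly as a modular class see
\cite{LMS}. Pridham \cite{Pr} quantizes square roots of the canonical bundle on
$(-1)$-shifted symplectic stacks and relates them to vanishing cycles. His
non-degeneracy condition includes a perfect cotangent complex, which excludes
the infinite towers treated here. The rank in Theorem \ref{t-A} (iii) comes
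from the theorem of Sabbah and Saito \cite{SS}.

The group $\widetilde H^{c-1}(\mathrm{MF}_x)$ is the lowest one that can be
non-zero; for a topological description see \cite{MPT}. For one-dimensional
critical loci, the torsion-freeness in Theorem \ref{t-D} was known in three
cases. Van Straten \cite{vS} treated complete intersection curves with
transversal type $A_1$. Barlet \cite{Ba} treated functions of two variables and
their suspensions. Saito \cite{Sa3}, following \cite{DS}, treated homogeneous
polynomials whose projective hypersurface has weighted homogeneous isolated
singularities. For algebraic germs Theorem \ref{t-D} contains these cases, and
it allows critical loci of any dimension. Our use of Hodge modules to study the
Koszul complex of $dS_0$ is in the spirit of \cite{Sab,Sa3}.

The hypothesis of Theorem \ref{t-B} cannot be dropped, see Example
\ref{x-Et}. We do not know whether it is needed for the existence of at least
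one solution in Theorem \ref{t-C} (ii). We do not treat infinite dimensional
spaces of fields $X$.

Half-densities are constructed in Section \ref{s-3}, and the proof of Theorem
\ref{t-A} is completed in Section \ref{s-4}. Section \ref{s-5} deduces Theorem
\ref{t-C} from Theorem \ref{t-B}, which is proved in Section \ref{s-6}.
Examples are given in Section \ref{s-7}, and Theorem \ref{t-D} is proved in
Section \ref{s-8}.

\medskip\noindent{\bf Conventions.} The ground field is $\C$. The variety $X$
is irreducible of dimension $n$, the function $S_0$ is not constant, and
$Z\neq\varnothing$. Coherent sheaves on $X$ are identified with their modules
of sections. We write $|f|$ for the degree of $f$. Power series in $\hbar$ are
formed degree by degree, and morphisms of graded varieties preserve the
filtration $F^\bullet$.

\section{BV operators on functions}\label{s-2}
\subsection{Local description}
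We have $\OO_V=\Sym_{\OO_X}\mathcal E$, where
$\mathcal E=\bigoplus_{p\geq1}\mathcal E^p$ and each $\mathcal E^p$ is locally
free of finite rank. Locally choose \'etale coordinates $x^i$ on $X$ and a
homogeneous basis $\beta^j$ of $\mathcal E$, and denote them collectively by
$q^a$. Then $\OO_M$ is the completion of $\OO_V[q_a^*]$, with
$|q_a^*|=-|q^a|-1$ and
\[
 [q^a,q_b^*]=-[q_b^*,q^a]=\delta^a_b .
\]
The sign rules are those of \cite[Section 2.3]{FK}. We identify $R^{-1}$ with
$T_X$ by $x_i^*\mapsto\partial_i$, and write $\delta$ for the differential of
$R$.

Suppose that we have chosen one coordinate $u_p$ of each degree $p\geq1$. Put
\[
 e_p=u_pu_{p+1}^*,\qquad e_p'=u_{p+1}u_p^*,\qquad
 \tau_p=u_pu_p^*+u_{p+1}u_{p+1}^*.
\]
The Leibniz rule gives
\begin{equation}\label{e-gl}
 [e_p,e_p']=-\tau_p,\qquad [e_p,e_p]=[e_p,\tau_p]=0 .
\end{equation}

\subsection{Non-existence}
A \emph{BV operator} on $\OO_M$ is a $\C$-linear endomorphism $\Delta$ of degree
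$1$ of this sheaf such that $\Delta^2=0$ and
\begin{equation}\label{e-gen}
 (-1)^{|f|}[f,g]=\Delta(fg)-(\Delta f)g-(-1)^{|f|}f\Delta g.
\end{equation}
It is then a derivation of the bracket. No continuity is assumed.

\begin{prop}\label{p-no}
If $Z$ is not a local complete intersection, then no BV variety with support
$(X,S_0)$ has a BV operator.
\end{prop}
\begin{proof}
Let $x$ be a point where $\OO_{Z,x}$ is not a complete intersection. The
resolution $R$ has at least as many generators in each degree as a minimal one,
so the rank of $\mathcal E^p$ is at least the deviation
$\varepsilon_{p+2}(\OO_{Z,x})$, see \cite[Section 7]{Av}. By Halperin's theorem
\cite{Ha}, no deviation of such a ring vanishes. Hence we can choose
coordinates $u_p$ as above.

For $i=0,1$ let $a_i$ and $a_i'$ be the sums of the $e_p$ and of the $e'_p$ over
$p\equiv i\bmod 2$. These series converge in $\OO_M$, and by \eqref{e-gl}
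\[
 u_1u_1^*=[a_0,a_0']-[a_1,a_1'].
\]
The bracket of any function with $a_i$ or $a_i'$ vanishes on $X$, since these
are quadratic in coordinates of non-zero degree. As $\Delta$ is a derivation of
the bracket, $\Delta(u_1u_1^*)|_X=0$. But \eqref{e-gen} gives
$\Delta(u_1u_1^*)|_X=-1$.
\end{proof}

\subsection{Termwise solutions}
Suppose that $X$ has a volume form and that $\mathcal E$ is free. Let
$\Delta_m$ be the usual BV operator in the variables $x^i,x_i^*$ and
$\beta^j,\beta_j^*$ with $|\beta^j|\leq m$, the other variables being treated
as constants.

\begin{prop}\label{p-yes}
If $X$ has a volume form, there is a BV variety with support $(X,S_0)$ such
that $\Delta_mS\in F^m\OO_M$ for all $m\geq1$. Thus $[S,S]=0$ and
$\lim_m\Delta_mS=0$.
\end{prop}
\begin{proof}
The construction of \cite[Section 4]{FK} gives a BV variety with $\mathcal E$
free. Adjoin coordinates $u_m,w_m$ of degrees $m,m+1$ for each $m\geq1$, and
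add $\sum_m w_mu_m^*$ to the action. This is a product with a trivial BV
variety. Call the new action $S_1$.

Let $A_m$ be the algebra of functions independent of $u_\ell,w_\ell,u_\ell^*,
w_\ell^*$ for all $\ell\geq m$. Suppose that we have a solution
$S_m=T_m+\sum_{\ell\geq m}w_\ell u_\ell^*$ of the classical master equation
with $T_m\in A_m$. Put $e=u_mw_m^*$ and $\tau=u_mu_m^*+w_mw_m^*$. If $a\in A_m$
has degree $1$, then $a^2=[a,a]=0$, and \eqref{e-gl} gives
\[
 S_{m+1}:=\exp(\operatorname{ad}(ae))S_m=S_m-a\tau+eb,\qquad b\in A_m[[e]].
\]
The operator $\Delta_m$ involves $u_m,u_m^*$ but not $w_m,w_m^*$. Therefore
\[
 \Delta_mS_{m+1}\equiv\Delta_mT_m+(-1)^ma\mod F^m\OO_M .
\]
We take $a=-(-1)^m\Delta_mT_m$. The later corrections lie in the closed ideal
generated by the $u_\ell,w_\ell$ with $\ell>m$, which is stable under
$\Delta_m$ and contained in $F^m\OO_M$. So $S=\lim S_m$ obeys
$\Delta_mS\in F^m\OO_M$. All corrections are at least quadratic in the ghosts,
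so $S$ and $S_1$ induce the same differential on $R$, and $S$ defines a BV
variety.
\end{proof}

\section{Half-densities}\label{s-3}
\subsection{Consequences of the axioms}
Axiom (i) of Definition \ref{d-half} and the Jacobi identity for commutators
imply
\begin{equation}\label{e-cartan}
 \lb\Delta,\LL_f\rb=0,\qquad \lb\LL_f,\LL_g\rb=\LL_{[f,g]}.
\end{equation}
Hence $D=\hbar\Delta+\LL_S$ obeys $D^2=\frac12\LL_{[S,S]}=0$, and $Q$ is a
complex. Its classical limit $(N,\LL_S)$ is a differential graded module over
the BRST complex.

\subsection{Existence and uniqueness}
Let $\Omega_V$ be the de Rham algebra of $V$, graded by total degree, so that
$|dq^a|=|q^a|+1$. It is non-negatively graded, and each component is locally
free of finite rank over $\OO_X$. Functions on $M$ are polyvector fields on $V$
and act on $\Omega_V$ by contraction: $\OO_V$ acts by multiplication, and
$q_a^*$ acts as $\partial/\partial(dq^a)$. Only finitely many terms of a
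homogeneous series act non-trivially on a given form, so the action extends to
the completion.

\begin{prop}\label{p-half}
The triple $(\Omega_V,d,1)$ is a module of half-densities. Any other one is
isomorphic to it by a unique isomorphism.
\end{prop}
\begin{proof}
For $f\in\OO_V$ the operator $\LL_f$ is multiplication by $(-1)^{|f|}df$, and
$\LL_{q_a^*}=-\partial/\partial q^a$. This gives axiom (i) on generators, and
the Leibniz rule gives it in general. Axiom (ii) holds because
$F^p\OO_M\cdot\Omega_V=\OO_V^{\geq p}\,\Omega_V$. Axiom (iii) is clear.

Let $(\NN,\Delta,\one)$ be another such module. The bracket vanishes on
$\OO_V$, so the operators $f$ and $\lb\Delta,f\rb$, $f\in\OO_V$, commute in the
graded sense. They make $\NN$ a differential graded $\Omega_V$-module. Consider
the chain map $\psi\colon\Omega_V\to\NN$, $\eta\mapsto\eta\cdot\one$. By (i),
the commutator of $q_a^*$ with the action of $\eta$ is the action of
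$\partial\eta/\partial(dq^a)$. By (ii), $\NN$ vanishes in negative degree, so
$q_a^*\one=0$. Thus $\psi$ commutes with the $q_a^*$, and by (ii) again with
all of $\OO_M$. It is surjective by (iii).

The kernel of $\psi$ is stable under all $\partial/\partial(dq^a)$ and
$\partial/\partial q^a$. If one of its stalks were non-zero, repeated
differentiation would produce an invertible function in it, contrary to (iii).
So $\psi$ is an isomorphism. It is unique because $\one$ generates $\NN$.
\end{proof}

From now on $\NN=\Omega_V$ and $F^p\NN=F^p\OO_M\cdot\NN$. Let
$\rho\colon\Omega_V\to\Omega_X$ be restriction to $X$. It is the quotient by
$F^1\NN+\Delta F^1\NN$, so it does not depend on the presentation of $M$ as a
cotangent bundle. For $f\in F^1\OO_M$ we have $\rho f=0$ and $\rho\LL_f=0$.
Since $S'=S-S_0$ lies in $F^1\OO_M$, we get a chain map $\rho\colon Q\to K$.

\subsection{Stable equivalence}
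By Proposition \ref{p-half}, equivalent BV varieties have isomorphic quantum
BRST complexes. Let $(T^*[-1]W,S_W)$ be a trivial BV variety. Then $\LL_{S_W}$
is a derivation of $\Omega_W$, and the linear coordinates on $W$ together with
their differentials span an acyclic subcomplex. Hence $(\Omega_W,\LL_{S_W})$
has cohomology $\C$. Restriction $\Omega_V\otimes\Omega_W\to\Omega_V$ commutes
with $D$ and is a quasi-isomorphism modulo $\hbar$ by the K\"unneth formula. By
completeness it is a quasi-isomorphism. Since any two BV varieties with the
same support are stably equivalent, Theorem \ref{t-A} (i) follows.

\section{Computing the quantum BRST cohomology}\label{s-4}
\subsection{Inverting $\hbar$}\label{ss-inv}
Multiplication by $S'$ raises the filtration, so it is nilpotent on each
$N^j$. Thus $e^{S'/\hbar}$ is an automorphism of $N((\hbar))$. By axiom (i) and
the classical master equation,
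\[
 e^{-S'/\hbar}(\hbar d+\LL_{S_0})e^{S'/\hbar}
 =\hbar d+\LL_S+\hbar^{-1}\bigl([S_0,S']+\tfrac12[S',S']\bigr)=D.
\]
Moreover $\rho\, e^{S'/\hbar}=\rho$. Let
$E=\sum\beta^j\partial/\partial\beta^j$. Then
$\lb\hbar d+\LL_{S_0},\iota_E\rb=\hbar\Lie_E$, and $\Lie_E$ is invertible on
$\ker\rho$. As $\rho$ is surjective, it is a quasi-isomorphism after inverting
$\hbar$.

By \cite[Theorem 1 and Corollary 1]{SS}, $H^j(K[\hbar^{-1}])$ has dimension
$b_j$ over $\C((\hbar))$. So $Q[\hbar^{-1}]$ is a complex of Banach spaces over
this field with finite dimensional cohomology. By the open mapping theorem its
differentials have closed images, and the quotient seminorm on cohomology is a
norm. The image of $H^j(Q)$ is bounded and spans, so it is a free
$\C[[\hbar]]$-module of rank $b_j$. This proves Theorem \ref{t-A} (iii).

\subsection{The classical limit}
Let $\bar N=N/F^1N$, and let $\epsilon\colon\bar N\to\OO_X$ be the projection
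to degree $0$. Locally $R=\OO_X[q_a^*]$ and $\bar N=\OO_X[dq^a]$, so the
pairing $(r,\nu)\mapsto\epsilon(r\nu)$ is perfect in each degree. It respects
the differentials because $\bar N^{-1}=0$. Therefore
\begin{equation}\label{e-dual}
 \bar N\cong\Hom_{\OO_X}(R,\OO_X),\qquad H^q(\bar N)\cong\Ext^q_{\OO_X}(J,\OO_X).
\end{equation}
Since $[S,\OO_V^p]\subset F^{p+1}\OO_M$, the complex $F^pN/F^{p+1}N$ is
$\OO_V^p\otimes_{\OO_X}\bar N$, with the differential of the second factor. The
filtration is finite in each degree. This proves Theorem \ref{t-A} (ii).

\subsection{The canonical module}
We will use several times the following standard consequence of the theory of
depth.

\begin{lemma}\label{l-depth}
Let $C$ be a complex of coherent sheaves in degrees $\leq0$ whose cohomology is
supported in codimension $\geq c$. Then $\Ext^q(C,\OO_X)=0$ for $q<c$, and
$\Ext^c(C,\OO_X)=\Ext^c(H^0C,\OO_X)$ has no non-zero section supported in
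codimension $>c$.\qed
\end{lemma}

Let $K_0=(\Omega^\bullet(X),dS_0\wedge)$. Under \eqref{e-dual}, the map
$\rho\colon\bar N\to K_0$ is the transpose of the inclusion of the Koszul
complex $\wedge T_X$ into $R$. By Lemma \ref{l-depth} both complexes are
acyclic below degree $c$, and $\rho$ identifies their cohomology in degree $c$.
This is the module $\omega$.

For $\xi\in L$ the operator $\Lie_\xi$ commutes with $dS_0\wedge$ and acts on
$\omega$. If $\alpha$ is a cocycle of degree $c$ in $K_0$, then
$\iota_\xi\alpha$ is a cocycle of degree $c-1$ and hence a coboundary. It
follows that $\Lie_{g\xi}=g\Lie_\xi$ on $\omega$ for all functions $g$. So an
invariant section stays invariant after \'etale or analytic localization.

\subsection{Cohomology in the lowest degree}
\begin{prop}\label{p-low}
We have $H^j(N,\LL_S)=0$ for $j<c$, and $\rho$ induces an isomorphism
$H^c(N,\LL_S)\cong\omega^L$.
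\end{prop}
\begin{proof}
The spectral sequence gives the vanishing, and identifies $H^c$ with the kernel
of $d_1\colon\omega\to\OO_V^1\otimes\omega$. Let $b\in\OO_M^{-2}$. Then
$[S,b]\equiv\delta b\in T_X$ modulo $F^1\OO_M$, so that
$\rho\LL_{[S,b]}=-\Lie_{\delta b}\rho$. By \eqref{e-cartan},
\begin{equation}\label{e-lie}
 \Lie_{\delta b}\rho\nu+dS_0\wedge\rho\LL_b\nu=-\rho\LL_b\LL_S\nu,
 \qquad\nu\in N.
\end{equation}
Every element of $L$ has the form $\delta b$, because $H^{-1}(R)=0$. So the
class of $\rho\nu$ is invariant if $\nu$ is a cocycle.

Conversely, let $\nu\in N^c$ represent a cocycle of $\bar N$. Locally write
$\LL_S\nu\equiv\sum\beta^i\mu_i$ modulo $F^2\NN$, where the $\beta^i$ are the
ghosts of degree one. For $b=\beta_i^*$ the right-hand side of \eqref{e-lie} is
$\rho\mu_i$. Thus
\[
 d_1[\rho\nu]=\sum_i\beta^i\otimes\Lie_{\delta\beta_i^*}[\rho\nu],
\]
which vanishes if $[\rho\nu]$ is invariant.
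\end{proof}

\begin{lemma}\label{l-lattice}
Let $C,C'$ be complexes of torsion-free $\C[[\hbar]]$-modules whose reductions
modulo $\hbar$ have no cohomology in degree $c-1$. Then $H^c(C)$ is
torsion-free. If a chain map $\Phi\colon C\to C'$ is injective on
$H^c(C/\hbar C)$ and bijective on $H^c(C[\hbar^{-1}])$, then it is bijective on
$H^c(C)$.
\end{lemma}
\begin{proof}
The long exact sequence for multiplication by $\hbar$ shows that $H^c(C)$ is
torsion-free and that $H^c(C)/\hbar$ embeds in $H^c(C/\hbar C)$. The same holds
for $C'$. So $\Phi$ is injective on $H^c(C)$. Given $a'\in H^c(C')$, write
$\hbar^ka'=\Phi a$ with $k\geq0$ minimal. If $k>0$, the reduction of $a$ maps
to zero, so $a$ is divisible by $\hbar$. This contradicts minimality.
\end{proof}

\begin{cor}\label{c-low}
The map $\rho\colon H^c(Q)\to H^c(K)$ is an isomorphism of free
$\C[[\hbar]]$-modules of rank $b_c$, and the classical limit is an injective
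map $H^c(Q)/\hbar\to\omega^L$.\qed
\end{cor}

\section{Solutions of the quantum master equation}\label{s-5}
\subsection{Proof of Theorem \ref{t-C}}
Let $\sigma$ be a cocycle of degree $m$ in $Q$. By \eqref{e-dual} it is a
solution if and only if $\Ext^q(J,\OO_X)=0$ for $q\neq m$ and $\Ext^m(J,\OO_X)$
is the free $J$-module on the class of $\sigma_0$. The first condition says
that $Z$ is Cohen--Macaulay of pure codimension $m=c$. The second then says
that $Z$ is Gorenstein and that the class of $\sigma_0$ generates $\omega$.
This class is invariant by Proposition \ref{p-low}, which proves (i).

Under the hypothesis of (ii), Theorem \ref{t-B} shows that an invariant
generator $\alpha$ is the classical limit of a cocycle, which is then a
solution. It also shows that $H^c(Q)/\hbar=\omega^L=J^L\alpha$. This proves (ii).

Suppose that $Z$ is reduced and connected. By Lemma \ref{l-prod} below, $L$
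spans the tangent spaces of the smooth locus of $Z$, so $J^L=\C$. If a solution
exists, $H^c(Q)$ is therefore free of rank one, and the solutions are the
cocycles representing its generators. This proves (iii).\qed

\begin{cor}\label{c-BV}
If the quantum master equation has a solution, then $H^\bullet(M,S)$ has a BV
operator generating its bracket, and $\dim H^j(M,S)\geq b_{j+c}$ for all $j$.
\end{cor}
\begin{proof}
The map $f\mapsto f\sigma_0$ is a quasi-isomorphism on the graded pieces of
$F^\bullet$, hence modulo each $F^p$. On both sides the cohomology in a given
degree is unchanged by dividing by $F^p$ for large $p$; for $\OO_M$ see
\cite[Section 5]{FK}. Thus $H^j(M,S)\cong H^{j+c}(N,\LL_S)$. The latter
contains $H^{j+c}(Q)/\hbar$, which gives the inequality. The operator $\Delta$
acts on $H(N,\LL_S)$ by \eqref{e-cartan} and kills the class of $\sigma_0$, so
axiom (i) becomes \eqref{e-gen}.
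\end{proof}

\subsection{Irreducible gauge theories}
Suppose that $\mathcal E=\mathcal E^1$ is free of rank $r$ and that $X$ has a
volume form $v$. Then $M$ is finite dimensional and has its usual BV operator
$\Delta_v$. With $S_\hbar=S+\hbar\log u$, equation \eqref{e-qme} reads
\begin{equation}\label{e-u}
 \Delta_v(ue^{S/\hbar})=0,\qquad u\in\OO^0_M(X)[[\hbar]].
\end{equation}

\begin{prop}\label{p-irred}
The solutions of \eqref{e-u}, modulo those for which $ue^{S/\hbar}$ has the
form $\hbar\Delta_v(we^{S/\hbar})$ with $w\in\OO_M^{-1}(X)[[\hbar]]$, form a
module isomorphic to $H^c(Q)$. Solutions in the sense of Definition
\ref{d-sol} correspond to those $u$ that are invertible near $Z$.
\end{prop}
\begin{proof}
Let $\xi_i=\delta\beta_i^*$ and $x\in Z$. The complex $R\otimes\C_x$ computes
$\operatorname{Tor}^{\OO_X}(J,\C_x)$, which is bounded. Its cohomology contains
the symmetric algebra on the linear relations among the $\xi_i(x)$, so there
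are no such relations. Complete the $\xi_i$ to a frame near $x$. Then $R$ is
quasi-isomorphic to the Koszul complex of the remaining $n-r$ derivatives of
$S_0$, which therefore form a regular sequence. It follows that $Z$ is a local
complete intersection of codimension $c=n-r$, and that $\omega$ is free on
$\iota_{\xi_1}\cdots\iota_{\xi_r}v$.

Write $M=T^*[-1]V^\vee$, where $V^\vee$ has coordinates $x^i,\beta^*_j$. Then
$\Omega_{V^\vee}$ is the free $\OO_M$-module on the form
$\mathbf v=v\,d\beta_1^*\cdots d\beta_r^*$ of degree $c$, and $\Delta_v$ is
given by $d(u\mathbf v)=(\Delta_vu)\mathbf v$. The module in the statement is
thus $H^c(C)$, where $C=(\Omega_{V^\vee}(X)[[\hbar]],\hbar d+\LL_S)$. Filtering
by $F^\bullet$ shows that the cohomology of $C/\hbar C$ vanishes below degree
$c$ and embeds in $J\mathbf v$ in degree $c$.

Since $F^{r+1}\OO_M=0$, the formula
$\Phi(\nu)=\hbar^r(e^{S'/\hbar}\nu)|_X$ defines a map $C\to K$. By the argument
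of Section \ref{ss-inv}, it is a chain map and a quasi-isomorphism after
inverting $\hbar$. As $S'\equiv\sum\xi_i\beta^i$ modulo $F^2\OO_M$,
\[
 \Phi(u\mathbf v)\equiv\pm\, u|_X\;\iota_{\xi_1}\cdots\iota_{\xi_r}v\mod\hbar .
\]
Both claims now follow from Lemma \ref{l-lattice} and Corollary \ref{c-low}.
\end{proof}

\section{Absence of higher anomalies}\label{s-6}
In this section we prove Theorem \ref{t-B}. By Corollary \ref{c-low} it is
enough to show that
\begin{equation}\label{e-ineq}
 \dim\omega^L\leq b_c .
\end{equation}
There is no obstruction to lifting an invariant near a general point of $Z$.
The problem is to extend the lift across the remaining points, and we will
deduce this from the strictness of morphisms of mixed Hodge structures.

\subsection{The generic structure of the action}
\begin{lemma}\label{l-prod}
Suppose that $Z$ is a complete intersection of codimension $c$ at $x$. Then
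there are analytic coordinates $y_1,\dots,y_c,z_1,\dots,z_{n-c}$ at $x$ in
which $S_0=g(y)$, where $g$ has an isolated critical point.
\end{lemma}
\begin{proof}
If some germ of vector field annihilating $S_0$ is non-zero at $x$, straighten
it and use induction on $n$. Otherwise all relations among the $n$ partial
derivatives vanish at $x$, so these are minimal generators of the ideal of $Z$.
As $Z$ is a complete intersection, $c=n$.
\end{proof}

\subsection{Mixed Hodge modules in the lowest degree}
For a filtered left $\mathcal D_X$-module $\MM$ we place the de Rham complex
$\DR\MM=\Omega_X^\bullet\otimes\MM$ in degrees $0,\dots,n$, and filter it by
$F_p\DR\MM=\Omega_X^\bullet\otimes F_{p+\bullet}\MM$. We write
\[
 H^j(\MM),\qquad H^j_p(\MM),\qquad G^j_p(\MM)
\]
for the cohomology of the global sections of $\DR\MM$, $F_p\DR\MM$ and
$\gr^F_p\DR\MM$. All Hodge filtrations are indexed increasingly.

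Let $\MM$ be an algebraic mixed Hodge module on $X$ whose support has
codimension $\geq c$. We use the following results of Saito \cite{Sa1,Sa2}.
\begin{enumerate}
\item[(H1)] Morphisms of mixed Hodge modules are strict for $F$. The space
 $H^j(\MM)$ is the hypercohomology in degree $j-n$ of the underlying perverse
 sheaf. It has a mixed Hodge structure, compatible with long exact sequences
 and with restriction to subvarieties.
\item[(H2)] By duality, $\gr_p^F\DR\MM\cong R\mathcal H\mathit{om}(C,\OO_X)$,
 where $C$ is a coherent complex in degrees $\leq0$ supported on the support of
 $\MM$. Up to a shift and a line bundle, $C$ is a graded piece of the de Rham
 complex of the dual of $\MM$. Thus Lemma \ref{l-depth} applies.
\item[(H3)] There is a closed subset $W$ of codimension $>c$ such that the
 support of $\MM$ outside $W$ is a smooth variety $\Sigma$ of pure codimension
 $c$, possibly empty, and $\MM$ is there the direct image of a graded
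 polarizable variation of mixed Hodge structure $\VV$ on $\Sigma$. Outside $W$
 we have $F_p\DR\MM\simeq(F_p\DR_\Sigma\VV)[-c]$.
\end{enumerate}
By perversity, the cohomology of $\DR\MM$ with supports in $W$ vanishes in
degrees $\leq c$. It vanishes also in degree $c+1$ if $\MM$ has no non-zero
subobject supported on $W$. Hence $H^c(\MM)$ embeds in the space of flat
sections of $\VV$, and equals it in the second case.

\begin{lemma}\label{l-three}
The map $H^c_p(\MM)\to H^c(\MM)$ is injective. For $s\in H^c(\MM)$ the
following are equivalent:
\begin{enumerate}
\item[(i)] $s\in H_p^c(\MM)$;
\item[(ii)] $s$ restricts to a section of $F_p\VV$;
\item[(iii)] $s$ lies in the step $F_p$ of the Hodge filtration of $H^c(\MM)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complex $\DR\MM/F_p$ is a union of iterated extensions of the complexes
$\gr_q^F\DR\MM$. By (H2) it has no cohomology below degree $c$, and its
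cohomology in degree $c$ embeds in that of its restriction to $X\setminus W$.
This gives the injectivity and the equivalence of (i) and (ii). Evaluation at
any finite set of points meeting all components of $\Sigma$ is an injective
morphism of mixed Hodge structures $H^c(\MM)\to\bigoplus\VV_z$. It is strict,
so (ii) and (iii) are equivalent.
\end{proof}

Suppose now that the subbundles $F_p\VV$ are flat. Then outside $W$ the
cohomology sheaf of $\gr_p^F\DR\MM$ in degree $c$ is the flat bundle
$\gr_p^F\VV$. Call an element of $G_p^c(\MM)$ \emph{flat} if it restricts to a
flat section of this bundle.

\begin{prop}\label{p-hodge}
If the $F_p\VV$ are flat, every flat element of $G_p^c(\MM)$ comes from
$H_p^c(\MM)$. Consequently the flat elements of $\bigoplus_pG_p^c(\MM)$ form a
space of dimension at most $\dim H^c(\MM)$.
\end{prop}
\begin{proof}
Let $\gamma\in G_p^c(\MM)$ be flat. The Hodge filtration of $\VV$, its complex
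conjugate and the weight filtration are all flat. So Deligne's canonical
bigrading \cite[1.2.11]{De} is flat, and $\gamma|_\Sigma$ lifts to a flat
section $s$ of $F_p\VV$.

Let $\MM'\subset\MM$ be the largest subobject supported on $W$, and let
$\MM''=\MM/\MM'$. Then $s\in H^c(\MM'')$, and $s\in H_p^c(\MM'')$ by Lemma
\ref{l-three}. The image of $s$ in $G_p^c(\MM'')$ agrees with that of $\gamma$
outside $W$, hence everywhere by (H2). The sequence
$0\to\MM'\to\MM\to\MM''\to0$ is strictly exact, so it has compatible connecting
maps $\partial$ for $H$, $H_p$ and $G_p$. Since $\gamma$ comes from $\MM$, the
image of $\partial s\in H_p^{c+1}(\MM')$ in $G_p^{c+1}(\MM')$ is zero. Thus
$\partial s$ comes from $H_{p-1}^{c+1}(\MM')$.

The support of $\MM'$ has codimension $\geq c+1$. By Lemma \ref{l-three},
applied to $\MM'$ with $c+1$ in place of $c$, the class $\partial s$ lies in
the step $F_{p-1}$ of the Hodge filtration of $H^{c+1}(\MM')$. The map
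$\partial\colon H^c(\MM'')\to H^{c+1}(\MM')$ is a morphism of mixed Hodge
structures and so is strict. Hence $\partial s=\partial s'$ for some
$s'\in F_{p-1}H^c(\MM'')$.

Now $s-s'$ lies in $H^c(\MM)$. It restricts to a section of $F_p\VV$ with the
same image as $s$ in $\gr_p^F\VV$. By Lemma \ref{l-three} it lies in
$H_p^c(\MM)$, and by (H2) its image in $G_p^c(\MM)$ is $\gamma$. The last
statement follows because the $H_p^c(\MM)$ form a filtration of $H^c(\MM)$.
\end{proof}

\subsection{Proof of Theorem \ref{t-B}}
Both sides of \eqref{e-ineq} are sums over the critical values. The term
belonging to a critical value depends only on a neighborhood of the
corresponding part of $Z$, and vanishes if that part has codimension $>c$. So
we may assume that $0$ is the only critical value. Write $f=S_0$.

\subsubsection*{(a) Vanishing cycles}
Let $\BB=\bigoplus_{i\geq0}\OO_X\partial_t^i$ be the direct image of $\OO_X$
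under the graph of $f$, with $F_p\BB=\bigoplus_{i\leq p}\OO_X\partial_t^i$. A
vector field acts by
$\xi(h\partial_t^i)=\xi(h)\partial_t^i-\xi(f)h\partial_t^{i+1}$. For $p\geq0$
the complex $\gr_p^F\DR\BB$ is $(\Omega_X^\bullet,-df\wedge)$, so that
$G_p^c(\BB)=\omega$.

Let $\sV^\alpha\BB$ be the decreasing Kashiwara--Malgrange filtration, indexed
discretely by rational numbers so that $\partial_tt-\alpha$ is nilpotent on
$\gr_\sV^\alpha\BB$. Give its subquotients the filtration induced by $F$. We
need two more results from \cite{Sa1,Sa2}.
\begin{enumerate}
\item[(H4)] Up to a shift of $F$ on the summands,
 $\MM=\bigoplus_{0\leq\alpha<1}\gr_\sV^\alpha\BB$ is a mixed Hodge module with
 perverse sheaf $\phi_f\C[n-1]$. It is supported on $Z$, and
 $\dim H^c(\MM)=b_c$.
\item[(H5)] For $\alpha<1$ the map
 $\partial_t\colon F_p\gr_\sV^\alpha\BB\to F_{p+1}\gr_\sV^{\alpha-1}\BB$ is
 bijective.
\end{enumerate}
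The shifts play no role, since we will sum over all indices.

Put $\bar\BB=\BB/\sV^1\BB$ and fix $p\geq0$. The filtration $\sV$ on
$\gr_p^F\DR\bar\BB$ is finite, because $F_{p+n}\BB$ is coherent. By (H5) its
graded pieces are the complexes $\gr_q^F\DR(\gr_\sV^\alpha\BB)$ with
$0\leq\alpha<1$ and $q\leq p$, each occurring once. By (H2) they have no
cohomology below degree $c$. So the induced filtration on $G_p^c(\bar\BB)$
comes with an injective map
\begin{equation}\label{e-symb}
 \gr_\sV G_p^c(\bar\BB)\hookrightarrow\bigoplus_qG_q^c(\MM).
\end{equation}
We also have the natural map $\pi\colon\omega=G_p^c(\BB)\to G_p^c(\bar\BB)$.

\subsubsection*{(b) Isolated critical points}
Consider the same constructions for a germ $g(y_1,\dots,y_c)$ with an isolated
critical point of Milnor number $\mu$. The module $\MM_g$ is the direct image
of a mixed Hodge structure of dimension $\mu$ at the origin. The complexes
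$\gr_q^F\DR\MM_g$ therefore have cohomology only in degree $c$, of total
dimension $\mu$. Hence $\dim G_p^c(\bar\BB_g)=\mu$ for large $p$. The map $\pi$
is surjective because $c$ is the top degree, and its source
$\Omega^c/dg\wedge\Omega^{c-1}$ has dimension $\mu$. So $\pi$ is bijective for
large $p$.

\subsubsection*{(c) The general case}
Choose $W$ and $\Sigma$ as in (H3), with $W$ so large that $Z$ is a complete
intersection of codimension $c$ outside it. Near a point of $\Sigma$ take the
coordinates of Lemma \ref{l-prod}. There $\BB$, with both filtrations, is the
exterior product of $\BB_g$ with the sheaf $\OO_z$ of functions of $z$. In
particular $\VV$ is locally constant as a variation, so its Hodge filtration is
flat.

For a filtered module $\mathcal P$ in the variables $y$,
\[
 \gr_p^F\DR(\mathcal P\boxtimes\OO_z)
 =\bigoplus_j\gr_{p+j}^F\DR(\mathcal P)\boxtimes\Omega_z^j[-j].
\]
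So near our point each cohomology sheaf of degree $c$ occurring in (a) is the
corresponding finite dimensional space for $g$, tensored with $\OO_z$. The same
holds for the maps and filtrations. We draw two conclusions.

First, by (b), for large $p$ the map of sheaves $\pi$ is bijective at a point
of each component of $\Sigma$. Its kernel is then supported in codimension
$>c$, so $\pi$ is injective by Lemma \ref{l-depth}. Fix such a $p$.

Second, the vector fields $\partial/\partial z_i$ annihilate $f$, so an element
of $\omega^L$ is constant in $z$. The leading term of its image for the
filtration $\sV$ is then constant in $z$ as well.

Thus \eqref{e-symb} embeds $\gr_\sV\pi(\omega^L)$ into the space of flat
elements of $\bigoplus_qG_q^c(\MM)$. By Proposition \ref{p-hodge},
$\dim\omega^L\leq\dim H^c(\MM)=b_c$. This is \eqref{e-ineq}, and Theorem
\ref{t-B} is proved.\qed

\section{Examples}\label{s-7}
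If $S_0$ is a homogeneous polynomial, the complex of vanishing cycles is conic,
and $b_j=\dim\widetilde H^{j-1}(S_0^{-1}(1))$.

\begin{example}(Normal critical loci)
Let $Z$ be normal and connected. Along its smooth locus the Hessian of $S_0$ is
a non-degenerate quadratic form on the normal bundle, and $\omega$ is the
determinant of the conormal bundle. By Lemma \ref{l-prod} and the Morse lemma,
the invariant sections there are those of constant norm. If $Z$ is Gorenstein,
a generator of $\omega$ on the smooth locus extends to a generator on $Z$, by
normality. So the quantum master equation has a solution if and only if $Z$ is
Gorenstein and this quadratic bundle is orientable, that is, its determinant
has a section of norm one.

The simplest anomalous action is $S_0=xy^2$ on $\C^\times\times\C$, where a
section of constant non-zero norm would be a multiple of $\sqrt x\,dy$.
Proposition \ref{p-yes} applies to it all the same.
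\end{example}

\begin{example}
Let $S_0=xyz$ on $\C^3$. The critical scheme is the reduced union of the three
axes. It is not Gorenstein, so the quantum master equation has no solution,
even near the origin. Theorem \ref{t-B} still applies. The space $\omega^L$ has
dimension $b_2=\dim H^1((\C^\times)^2)=2$. It is spanned by the forms
$\iota_\xi(dx\,dy\,dz)$, where $\xi$ is a diagonal linear vector field of trace
zero.
\end{example}

\begin{example}(The determinant)
Let $S_0=\det$ on $m\times m$ matrices, $m\geq3$. For $m=3$ this is, up to a
factor, the action $\operatorname{tr}A[B,C]$ on $\mathfrak{sl}_2^3$. The scheme
$Z$ of matrices of corank $\geq2$ is normal and Gorenstein of codimension $4$,
see \cite{BrV}. Its ideal has $m^2$ minimal generators at the origin, so it is
not a complete intersection and Proposition \ref{p-no} applies.

Since $b_4=\dim H^3(SL_m)=1$, there is a non-zero invariant $\alpha\in\omega$.
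It is fixed by $SL_m\times SL_m$, which acts transitively on the matrices of
corank $2$. The rest of $Z$ has codimension $5$ in $Z$, so $\alpha$ vanishes
nowhere. Hence the quantum master equation has a solution, unique up to a
coboundary and a constant. Corollary \ref{c-BV} gives a statement about the
classical theory:
\[
 \dim H^j(M,S)\geq\dim H^{j+3}(SL_m,\C),\qquad j\geq0 .
\]
\end{example}

\begin{example}\label{x-Et}
The hypothesis of Theorem \ref{t-B} is needed. Take Etingof's function
$S_0=x^3+y^3+z^3-3wxyz$ from \cite[Section 6]{FK}, on the open set $w^3\neq1$.
The critical locus is the punctured $w$-axis, and $c=3$. Give $x,y,z$ weight
$1$ and $w$ weight $0$. Let $A$ be the quotient of $\OO_X$ by the derivatives of
$S_0$ in $x,y,z$. It is free over $\C[w,(w^3-1)^{-1}]$, with ranks $1,3,3,1$ in
weights $0,1,2,3$. Up to a shift of weights, $\omega$ is the annihilator of
$xyz$ in $A$, so it contains the part of top weight. It is shown in \cite{FK}
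that $L$ has only positive weights, so $L$ kills this part. Thus $\omega^L$ is
infinite dimensional, while by Corollary \ref{c-low} only a finite dimensional
subspace of it lifts to $H^3(Q)$.
\end{example}

\section{Milnor fibres and Brieskorn modules}\label{s-8}
We prove Theorem \ref{t-D}. Shrink $X$ so that all components of $Z$ contain
$x$.

\subsection{Passing to \'etale neighborhoods}
Consider the sheaves $\mathcal F_1=\mathcal H^{c-1}(\phi_f\C)$ and
$\mathcal F_2=(\omega^{\mathrm{an}})^L$ in the analytic topology, and let
$\Sigma$ be as in Section \ref{s-6}. A section of either sheaf is determined by
its restriction to $\Sigma$. There both are local systems, of rank equal to the
transversal Milnor number.

\begin{lemma}\label{l-etale}
There is an affine \'etale neighborhood $X'$ of $x$ such that the maps
$\Gamma(X',\mathcal F_1)\to\mathcal F_{1,x}$ and
$\omega(X')^L\to\mathcal F_{2,x}$ are bijective.
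\end{lemma}
\begin{proof}
The variation $\VV$ has an integral structure and a flat Hodge filtration. On
its weight graded pieces the monodromy preserves a lattice and a definite
Hermitian form, so it is finite. Since Deligne's bigrading is flat,
$\mathcal F_1|_\Sigma$ has finite monodromy. Let $\tilde\Sigma\to\Sigma$ be a
finite Galois cover trivializing it. After shrinking $\Sigma$, this cover is
given by a monic polynomial with invertible discriminant. Lifting the
coefficients extends it to a finite \'etale cover of an affine open subset of
$X$ with critical locus $\Sigma$. By Theorem \ref{t-B} for this cover and the
equality of ranks, $\mathcal F_2$ is also trivial on $\tilde\Sigma$, and all
its sections there are algebraic.

Let $\tilde Z$ be the normalization in $\tilde\Sigma$ of the closure of
$\Sigma$. It is finite over $X$. So there is an affine \'etale neighborhood
$(X',x')$ of $x$ such that every connected component of $\tilde Z\times_XX'$
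has exactly one point over $x'$. Normal varieties are analytically irreducible
at each point. Hence the connected components of $\tilde\Sigma\times_XX'$
correspond bijectively to those of the part of $\tilde\Sigma$ over a small ball
around $x$. It follows that every germ of $\mathcal F_i$ at $x$ extends
uniquely to a section over $\Sigma\times_XX'$. In particular both stalks are
finite dimensional.

Such a section extends across the rest of the critical locus on a Zariski
neighborhood of $x'$. For $\mathcal F_1$ this holds by algebraic
constructibility. For $\mathcal F_2$ the section is algebraic, so it is a
rational section of $\omega$ that is holomorphic at $x'$. It is then regular at
$x'$, by faithful flatness of the analytic local ring. Shrinking $X'$ finitely
many times gives the claim.
\end{proof}

Now apply Theorem \ref{t-B} to $X'$. The complex $\phi_f\C$ has no cohomology
sheaves below degree $c-1$, so the number $b_c$ for $X'$ is
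$\dim\Gamma(X',\mathcal F_1)$. Since
$\mathcal F_{1,x}=\widetilde H^{c-1}(\mathrm{MF}_x,\C)$, we obtain the formula
of Theorem \ref{t-D}.

Replacing $\hbar$ by $-\hbar$ and adding a coboundary, we also obtain the
following. If $\alpha_0$ is a germ of $c$-form at $x$ with
$df\wedge\alpha_0=0$ and with invariant class, then there are germs $\alpha_k$
such that
\begin{equation}\label{e-chain}
 d\alpha_k=df\wedge\alpha_{k+1},\qquad k\geq0 .
\end{equation}

\subsection{Torsion}
The operator $\partial_t^{-1}$ on $\mathcal H_{f,x}^{c+1}$ sends $[d\eta]$ to
$[df\wedge\eta]$. By \cite[Theorem 1]{BS}, the torsion for multiplication by
$f$ coincides with the torsion for $\partial_t^{-1}$, and is killed by some
power $\partial_t^{-\ell}$. So we must show that $\partial_t^{-1}$ is
injective.

Suppose that $\partial_t^{-1}[d\eta]=0$. This means that
$df\wedge\eta=d\alpha_0$ with $df\wedge\alpha_0=0$. For $\xi\in L$ the form
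$\iota_\xi\alpha_0$ is divisible by $df$, hence so is
\[
 \Lie_\xi\alpha_0=-df\wedge\iota_\xi\eta+d\iota_\xi\alpha_0 .
\]
Thus the class of $\alpha_0$ is invariant, and we can choose $\alpha_k$ as in
\eqref{e-chain}. Then $df\wedge(\eta-\alpha_1)=0$, so that
$[d\eta]=[d\alpha_1]$. Moreover $\partial_t^{-1}[d\alpha_{k+1}]=[d\alpha_k]$
and $[d\alpha_0]=0$, so all the classes $[d\alpha_k]$ are torsion. Therefore
$[d\eta]=\partial_t^{-\ell}[d\alpha_{\ell+1}]=0$. This completes the proof of
Theorem \ref{t-D}.\qed

\end{document}
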